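# A short proof of the non-resonance theorem for periodic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minh, N'Guérékata and Siegmund proved that if the circular spectrum of $f$ misses the spectrum of the monodromy operator, then the periodic equation $u'=A(t)u+f$ has a unique mild solution in the function class of $f$ with circular spectrum contained in that of $f$. We give a short, self-contained proof. The solution is written down explicitly, one identity between Fourier coefficients gives existence and uniqueness, and one estimate handles all the function classes.

## 1. The theorem

Let $X$ be a complex Banach space. Let $(U(t,s))_{t\ge s}$ be a *1-periodic evolutionary process*, that is, a strongly continuous family of bounded operators on $X$ with
$$U(t,t)=I,\qquad U(t,s)U(s,r)=U(t,r),\qquad U(t+1,s+1)=U(t,s).$$
Its *monodromy operator* is $P=U(1,0)$. Put $M=\sup_{0\le s\le t\le1}\|U(t,s)\|<\infty$.

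Write $L^\infty=L^\infty(\mathbb R,X)$, and let $BC$ be the subspace of bounded continuous functions. A *mild solution* with forcing $f\in L^\infty$ is a function $u\in BC$ such that
$$u(t)=U(t,s)u(s)+\int_s^tU(t,\xi)f(\xi)\,d\xi\qquad(t\ge s).\tag{1}$$

Let $\Gamma$ be the unit circle. The shift $(Sg)(t)=g(t+1)$ is an invertible isometry of $L^\infty$, so $\lambda\mapsto(\lambda-S)^{-1}g$ is holomorphic off $\Gamma$. The *circular spectrum* $\sigma(g)$ is the closed set of points of $\Gamma$ near which this function has no holomorphic extension. Directly from the definition,
$$\sigma(Tg)\subset\sigma(g)\quad\text{for every bounded operator $T$ on $L^\infty$ that commutes with $S$.}\tag{2}$$

We use four subspaces of $BC$.

- $KBUC$ consists of the uniformly continuous functions with relatively compact range.
- $f\in AP$ (almost periodic) if every sequence of translates of $f$ has a uniformly convergent subsequence.
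- $f\in AA$ (almost automorphic) if every real sequence has a subsequence $(s_j)$ such that $f(\cdot+s_j)\to g$ and $g(\cdot-s_j)\to f$ pointwise, for some function $g$.
- $f\in KAA$ (compact almost automorphic) if the same holds with locally uniform convergence.

**Theorem.** *Let $\Lambda\subset\Gamma$ be closed and disjoint from $\sigma(P)$. There is a bounded operator $T$ on $L^\infty$ with the following properties for every $f\in L^\infty$ with $\sigma(f)\subset\Lambda$.*

**(a)** *$u=Tf$ is a mild solution, and $\sigma(u)\subset\sigma(f)$.*

**(b)** *It is the only mild solution with circular spectrum in $\Lambda$.*

**(c)** *If $f$ belongs to one of $AP$, $KAA$, $AA$, $KBUC$, $BC$, then $u$ belongs to the same space. If $f\in AA$, then even $u\in KAA$.*

Taking $\Lambda=\sigma(f)$ gives the main theorem of Minh, N'Guérékata and Siegmund [7, Theorem 5.5], for all five of its spaces.

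## 2. Earlier work and what is new

The almost periodic case was conjectured by Vu [10] and proved by Naito and Minh [8] with evolution semigroups; see also Batty, Hutter and Räbiger [3]. That method needs strong continuity of the evolution semigroup, which is available on $KBUC$. The theorem without uniform continuity is due to [7], and I know of no other proof of the full statement. The later version for delay equations [6, Theorem 3.5] quotes the existence theorem [7, Theorem 4.7]. Basit and Günzler [2] allow $f\in L^\infty$, but treat autonomous equations with a bounded holomorphic semigroup.

The proof in [7] uses the following ingredients.

1. Closedness of the spectral subspaces $\{g:\sigma(g)\subset\Lambda\}$, proved by a weighted Cauchy estimate and Vitali's theorem (Proposition 3.3).
2. The spectra of the shift and of multiplication operators on these subspaces (Lemmas 3.6 and 4.5).
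3. The inclusion $\sigma(A-B)\subset\sigma(A)-\sigma(B)$ for commuting operators, from Gelfand theory (Theorem 4.7).
4. The spectra and resolvents of the whole family $U(t,t-1)$ (Lemma 5.2).
5. Invariance of the five spaces under several multiplication and integral operators, with the details largely omitted.
6. A common fixed point argument for a semigroup of affine maps.

**What is new** is a proof that dispenses with items 1–4 and 6, and replaces item 5 by one estimate. Beyond elementary calculus, it uses only the Neumann series, dominated convergence and the Arzelà–Ascoli theorem. It also gives somewhat more than [7, Theorem 5.5]: an explicit solution formula, measurable forcing, and the gain from $AA$ to $KAA$.

The simplification comes from not inverting any operator on a spectral subspace. Instead we define one operator on all of $L^\infty$, from the resolvent of $P$ alone.

The individual devices are classical. Smooth cutoffs of the resolvent are used for autonomous and convolution equations [9], [2, Theorem 3.5]. Sampling a solution at the integers is an old idea; see [5] and [6]. The lemma below is a discrete form of the usual comparison of the Carleman and Beurling spectra [1, Section 4.8]. Gains from $AA$ to $KAA$ for other equations appear in [2] and [4]. No result from these sources is used in the proof.

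## 3. Proof of the theorem

We also write $S$ for the shift $(Sx)_n=x_{n+1}$ on $\ell^\infty=\ell^\infty(\mathbb Z,X)$. For a $C^2$ function $F$ on $\Gamma$, with scalar or operator values, put
$$F_k=\frac1{2\pi i}\int_\Gamma F(z)z^{-k-1}\,dz,\qquad F(S)=\sum_{k\in\mathbb Z}F_kS^k .$$
Two integrations by parts give $\|F_k\|=O(k^{-2})$. So the series converges absolutely and defines a bounded operator on $L^\infty$ and on $\ell^\infty$.

**Lemma.** *If $g\in L^\infty$ and the scalar function $\varphi\in C^2(\Gamma)$ equals $1$ near $\sigma(g)$, then $\varphi(S)g=g$.*

*Proof.* For $z\in\Gamma$ and $0<r<1$, the Neumann series outside and inside the circle give
$$(z/r-S)^{-1}g-(rz-S)^{-1}g=\sum_{k\in\mathbb Z}r^{|k+1|}z^{-k-1}S^kg .$$
The support of $\psi=1-\varphi$ is compact and misses $\sigma(g)$, so $(\lambda-S)^{-1}g$ extends continuously across it. Hence the left side tends to $0$ uniformly on that support as $r\uparrow1$. Multiplying by $\psi(z)/2\pi i$ and integrating over $\Gamma$, we obtain $\sum_k r^{|k+1|}\psi_kS^kg\to0$. Since $\sum_k|\psi_k|<\infty$, this says $\psi(S)g=0$. ∎

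### Step 1. The formula

Define the bounded operator $B:L^\infty\to\ell^\infty$ by
$$(Bf)_n=\int_0^1U(1,s)f(n+s)\,ds .$$
Then $BS=SB$. For $x\in\ell^\infty$ and $f\in L^\infty$, consider the bounded function
$$u(n+t)=U(t,0)x_n+\int_0^tU(t,s)f(n+s)\,ds\qquad(n\in\mathbb Z,\ 0\le t<1).\tag{3}$$
By periodicity, every mild solution has this form, with $x_n=u(n)$. Conversely, the $n$th piece of (3) extends to a continuous solution of (1) on $[n,n+1]$, which starts at $x_n$ and ends at $Px_n+(Bf)_n$. So (3) is a mild solution exactly when the pieces join, that is, when
$$(S-P)x=Bf.\tag{4}$$

Choose a smooth function $\varphi$ on $\Gamma$ that equals $1$ near $\Lambda$ and $0$ near $\sigma(P)\cap\Gamma$. Then
$$K(z)=\varphi(z)(z-P)^{-1},$$
extended by $0$ on $\sigma(P)\cap\Gamma$, is smooth on $\Gamma$. Comparing coefficients in $(z-P)K(z)=K(z)(z-P)=\varphi(z)I$ gives $K_{k-1}-PK_k=K_{k-1}-K_kP=\varphi_kI$. In other words,
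$$(S-P)K(S)=K(S)(S-P)=\varphi(S)\quad\text{on }\ell^\infty.\tag{5}$$

For every $f\in L^\infty$, **let $Tf$ be the function (3) with $x=K(S)Bf$.** This function is defined at every point, and $TSf=STf$ at every point. From (3),
$$\sup_{0\le t<1}\|(Tf)(n+t)\|\le M\int_n^{n+1}\|f(s)\|\,ds+M^2\sum_{k\in\mathbb Z}\|K_k\|\int_{n+k}^{n+k+1}\|f(s)\|\,ds.\tag{6}$$
In particular, $T$ is a bounded linear operator on $L^\infty$.

### Step 2. Existence and uniqueness

Let $\sigma(f)\subset\Lambda$. By (5) and the Lemma,
$$(S-P)K(S)Bf=\varphi(S)Bf=B\varphi(S)f=Bf .$$
So (4) holds, and $u=Tf$ is a mild solution. By (2), $\sigma(u)\subset\sigma(f)$. This proves (a).

Let $v$ be any mild solution with $\sigma(v)\subset\Lambda$, and put $y_n=v(n)$. By the Lemma, $\varphi(S)v=v$. This holds at every point, because both sides are continuous. Restricting to the integers and using (5) and (4), we get
$$y=\varphi(S)y=K(S)(S-P)y=K(S)Bf .$$
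Hence $v=Tf$. This proves (b).

### Step 3. The function classes

Applying (6) to $g_j-g$ and using dominated convergence, we see that
$$g_j\to g\text{ boundedly and pointwise}\quad\Longrightarrow\quad Tg_j\to Tg\text{ locally uniformly}.\tag{7}$$

We already know that $u\in BC$. Let $f$ belong to one of the other four spaces, and let $(s_j)$ be any real sequence. Write $s_j=n_j+\theta_j$ with $n_j\in\mathbb Z$ and $0\le\theta_j<1$. Pass to a subsequence along which $\theta_j\to\theta$ and $S^{n_j}f$ converges pointwise to some $g\in L^\infty$. This is possible by definition for $AP$, $KAA$ and $AA$, and by Arzelà–Ascoli for $KBUC$.

By (7), $S^{n_j}u=TS^{n_j}f\to Tg$ locally uniformly. So $Tg$ is continuous, and
$$u(\cdot+s_j)=(S^{n_j}u)(\cdot+\theta_j)\longrightarrow w:=(Tg)(\cdot+\theta)\quad\text{locally uniformly}.\tag{8}$$

*The space $KBUC$.* By (8), the translates of $u$ form a relatively compact set for locally uniform convergence. By Arzelà–Ascoli, they are equicontinuous at $0$ and their values at $0$ form a relatively compact set. Thus $u\in KBUC$ in all four cases.

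*The spaces $AA$ and $KAA$.* If $f\in AA$, choose the subsequence so that also $S^{-n_j}g\to f$ pointwise. By (7) and the continuity of $u$,
$$w(\cdot-s_j)=(TS^{-n_j}g)(\cdot+\theta-\theta_j)\longrightarrow u\quad\text{locally uniformly}.$$
With (8), this gives $u\in KAA$. Since $KAA\subset AA$, both cases are settled.

*The space $AP$.* If $f\in AP$, choose the subsequence so that $S^{n_j}f\to g$ uniformly. Since $u$ is uniformly continuous,
$$\|u(\cdot+s_j)-w\|_\infty\le\|u(\cdot+\theta_j)-u(\cdot+\theta)\|_\infty+\|T\|\,\|S^{n_j}f-g\|_\infty\longrightarrow0 .$$
So $u\in AP$. This proves (c) and completes the proof of the theorem. ∎

## 4. Two consequences

The two results that [7] derives from its main theorem also follow quickly.

**Corollary 1** (cf. [7, Corollary 5.6]). *In the Theorem, suppose that $U(t,s)$ depends only on $t-s$ and that $f$ is uniformly continuous. Then $u$ is uniformly continuous.*

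*Proof.* The translate $u(\cdot+h)$ is a mild solution with forcing $f(\cdot+h)$. By (2) and (b), it equals $T(f(\cdot+h))$. Hence $\|u(\cdot+h)-u\|_\infty\le\|T\|\,\|f(\cdot+h)-f\|_\infty$. ∎

**Corollary 2** (cf. [7, Theorem 5.9]). *Let $\Lambda$ be as in the Theorem, let $\mathcal F$ be one of the five Banach spaces in (c), and put $E=\{g\in\mathcal F:\sigma(g)\subset\Lambda\}$. Let $H:\mathbb R\times X\to X$ satisfy $H(t,0)=0$ and be Lipschitz in $x$ on bounded sets, uniformly in $t$. Assume that $\mathcal Hg=H(\cdot,g(\cdot))$ maps $E$ into $E$.*

*Let $f\in E$ and $R>\|T\|\,\|f\|_\infty$. Then, for all small $|\varepsilon|$, there is exactly one $u\in E$ with $\|u\|_\infty\le R$ that is a mild solution with forcing $f+\varepsilon\mathcal Hu$.*

*Proof.* We first check that the subspace $E$ is closed in $\mathcal F$. Let $g$ lie in its closure and let $z_0\in\Gamma\setminus\Lambda$. Choose a smooth $\chi$ that equals $1$ near $\Lambda$ and $0$ near $z_0$. By the Lemma and continuity, $\chi(S)g=g$.

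Put $\chi^\lambda(z)=\chi(z)/(\lambda-z)$. Comparing coefficients as in (5) gives $(\lambda-S)^{-1}g=\chi^\lambda(S)g$ for $|\lambda|\ne1$. The right side is holomorphic near $z_0$, because $\lambda\mapsto\chi^\lambda\in C^2(\Gamma)$ is. So $g\in E$.

By (a) and (c), the map $v\mapsto T(f+\varepsilon\mathcal Hv)$ sends $E$ into $E$. For small $|\varepsilon|$ it is a contraction of the closed ball of radius $R$ into itself. By (a) and (b), its fixed points are exactly the required solutions. ∎
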